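\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{A short elementary proof of the Cameron--Ku conjecture\\ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis determined, for large $n$, the largest intersecting families in $S_n$ that are not contained in a coset of a point stabiliser, as conjectured by Cameron and Ku. The known proofs use representation theory or the method of spread approximations. We give a short self-contained proof that uses only the swapping of two values of a permutation and the formula for the number of derangements. A few more lines show that the theorem holds for all $n\ge 300$.
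\end{abstract}

\section{Introduction}

A family $\cA\subseteq S_n$ is \emph{intersecting} if any two of its members agree at some point. It is \emph{centred} if there are $i,j$ such that $\sigma(i)=j$ for all $\sigma\in\cA$. A \emph{double translate} of $\cA$ is a family $\alpha\cA\beta$ with $\alpha,\beta\in S_n$. Double translation preserves both properties.

Deza and Frankl \cite{FD} showed that an intersecting family has at most $(n-1)!$ members. Cameron and Ku \cite{CK} and Larose and Malvenuto \cite{LM} showed that only centred families attain this bound. Cameron and Ku conjectured that for $n\ge6$ the largest non-centred intersecting families are the double translates of
\[
\cC=\{\sigma\in S_n:\ \sigma(1)=1,\ \sigma(p)=p\text{ for some }p>2\}\cup\{(1\,2)\}.
\]
Let $d_m$ be the number of derangements of $m$ points, which is the integer nearest to $m!/e$. A permutation fixing $1$ lies outside $\cC$ exactly when its set of fixed points is $\{1\}$ or $\{1,2\}$. Hence
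\[
|\cC|=(n-1)!-d_{n-1}-d_{n-2}+1=(1-1/e+o(1))\,(n-1)!.
\]
Ellis \cite{E} proved the conjecture for all sufficiently large $n$. We give a new proof of his theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge300$. If $\cA\subseteq S_n$ is intersecting and not centred, then $|\cA|\le|\cC|$, with equality if and only if $\cA$ is a double translate of $\cC$.
\end{theorem}

The stability statement of \cite{E} follows at once: if $c>1-1/e$ and $n$ is large in terms of $c$, then every intersecting family of size at least $c(n-1)!$ is centred.

\paragraph{Previous proofs.}
Ellis's proof, which requires $n>10^4$, uses the representation theory of $S_n$, two variants of Hoffman's eigenvalue bound, and Maurey's isoperimetric inequality. Ellis, Filmus and Friedgut \cite{EFF} reproved the stability statement from a structure theorem for Boolean functions on $S_n$. Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS} obtained stability from hypercontractivity for global functions.

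The known combinatorial proofs use the spread approximations of Kupavskii and Zakharov \cite{KZ}. This method decomposes a family into spread pieces and a remainder. It applies the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} to show that the cores of the pieces intersect, and then analyses the family of cores. With it, Wang and Xiao \cite{WX} showed that for $n\ge500$ any intersecting family can be made centred by deleting at most $(n-2)!-(n-3)!$ members. Generalisations of Ellis's theorem were proved in this way by Inozemtsev and Kupavskii \cite{IK}, by Inozemtsev, Kolupaev and Kupavskii \cite{IKK}, and by Wen and Lv \cite{WL}. The last paper gives Theorem~\ref{main} for $n\ge400$, the best previous range that we know of.

\paragraph{What is new.}
We replace these tools by one elementary statement, Lemma~\ref{cover}. It says that if a family of partial permutations has no small cover, then only an exponentially small proportion of permutations meet all its members. Two applications of this lemma and a short count give Ellis's theorem. The whole proof, for $n\ge4000$, is in Sections~\ref{sec:lemma} and~\ref{sec:proof}, and it quotes nothing except the value of $d_m$.

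Section~\ref{sec:more} is not needed for Ellis's theorem. It lowers the threshold to $300$, and shows that the same argument proves the main theorems of \cite{EFP} and \cite{E2} on $t$-intersecting families. We do not settle the conjecture for $6\le n<300$.

\paragraph{Borrowed ideas.}
The plan of finding a moderately popular cell and then showing that it dominates is Ellis's, and so is the count in Step~3 below. Lemma~\ref{swap} is a standard switching argument; compare \cite{GM}. Lemma~\ref{cover} refines the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}. Branching and covers appear alongside spread approximations in \cite{IK,WL}. Applied directly to our problem, $k$ rounds of branching give only the useless bound $n^k(n-k)!\ge n!$. We gain a constant factor in each round by also recording which cells are \emph{absent}. For a fixed number of pairwise disjoint matchings, an estimate of the same kind is proved by inclusion--exclusion in \cite[Lemma~3]{CW}.

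\section{Few permutations are covers}\label{sec:lemma}

We identify $\sigma\in S_n$ with the set of \emph{cells} $(i,\sigma(i))$ of the $n\times n$ board. Two permutations then agree at some point exactly when they meet as sets, and a double translation is a relabelling of the rows and of the columns. A \emph{matching} is a set of cells with no two in the same row or column. A \emph{cover} of a family $\cM$ of nonempty matchings is a set of cells that meets every member of $\cM$. We write $\tau(\cM)$ for the least size of a cover.

For sets of cells $Y$ and $N$, let $\Omega(Y,N)$ be the set of permutations that contain $Y$ and are disjoint from $N$.

\begin{lemma}\label{swap}
Let $|Y|=s<n/3$. Suppose that row $i$ contains no cell of $Y$, and that row $i$ and column $j$ each contain at most $s$ cells of $N$. Then at most $|\Omega(Y,N)|/(n-3s)$ members of $\Omega(Y,N)$ contain $(i,j)$.
\end{lemma}

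\begin{proof}
Let $\sigma\in\Omega(Y,N)$ contain $(i,j)$. For a row $a$, possibly $a=i$, let $\sigma^a$ be obtained from $\sigma$ by swapping the values at $i$ and $a$. Then $\sigma^a\in\Omega(Y,N)$ unless
\[
(a,\sigma(a))\in Y,\qquad\text{or}\quad (i,\sigma(a))\in N,\qquad\text{or}\quad (a,j)\in N.
\]
Each of these holds for at most $s$ values of $a$, so at least $n-3s$ values remain. The map $(\sigma,a)\mapsto\sigma^a$ is injective, since $a$ is the point that $\sigma^a$ sends to $j$.
\end{proof}

\begin{lemma}\label{cover}
Let $n\ge300$, and let $x$ be real with $0<x\le n/9$. If $\cM$ is a family of nonempty matchings with $\tau(\cM)\ge x$, then at most $(3/4)^x\,n!$ permutations are covers of $\cM$.
\end{lemma}

\begin{proof}
Choose $\sigma\in S_n$ uniformly at random. We ask questions of the form ``is this cell in $\sigma$?'', each determined by the previous answers. Let $Y$ and $N$ be the sets of cells for which the answer has been yes and no, respectively. Given the answers so far, $\sigma$ is uniform on $\Omega(Y,N)$.

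Start with $Y=N=\emptyset$. As long as $s=|Y|$ is less than $x$, play the following round.
\begin{quote}
Since $Y$ is not a cover, we can choose $M\in\cM$ disjoint from $Y$. The cells of $M$ that share a row with a cell of $Y$ are not in $\sigma$. Ask about the other cells of $M$, at most $n-s$ in number, one at a time. At the first yes, the round ends and is a \emph{success}. If there is no yes, then $\sigma\cap M=\emptyset$; the round \emph{fails} and we stop.
\end{quote}
Each success adds one cell to $Y$. So if $\sigma$ is a cover of $\cM$, then the rounds with $s=0,1,\dots,\lceil x\rceil-1$ all succeed.

Suppose we are about to ask about $(i,j)$. There have been at most $s$ earlier rounds, and each asked only about cells of one matching. The current round has not yet asked about row $i$ or column $j$. So this row and this column each contain at most $s$ cells of $N$. By Lemma~\ref{swap}, the answer is yes with conditional probability at most $1/(n-3s)$. Hence, whatever happened in earlier rounds, the current round fails with probability at least
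\begin{equation}\label{fail}
\Bigl(1-\frac1{n-3s}\Bigr)^{n-s}\ \ge\ \exp\Bigl(-\frac{n-s}{n-3s-1}\Bigr).
\end{equation}
Since $s\le n/9$, we have $\frac{n-s}{n-3s-1}\le\frac{8}{6-9/n}<\ln4$. Thus each round succeeds with conditional probability at most $3/4$, and $\sigma$ is a cover with probability at most $(3/4)^{\lceil x\rceil}$.
\end{proof}

\section{Proof of Theorem~\ref{main} for $n\ge4000$}\label{sec:proof}

The family $\cC$ is clearly intersecting. It is not centred, because it contains the identity, $(1\,2)$, and $(2\,p)$ for every $p>2$. So it suffices to show that a non-centred intersecting family $\cA$ with $|\cA|\ge|\cC|$ is a double translate of $\cC$. The value of $d_m$ gives, for all $n\ge300$,
\begin{equation}\label{sizes}
|\cA|\ge|\cC|>0.63\,(n-1)!\qquad\text{and}\qquad d_{n-2}>(n-2)!/3 .
\end{equation}
Put $L=\log_{4/3}(2n)$. For $n\ge4000$ we have $4L^2\le n-1$ and $2L\le n/9$. (At $n=4000$ we have $L<31.3$, and both $L^2/(n-1)$ and $L/n$ decrease from there on.)

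\medskip\noindent
\textbf{Step 1: some cell is popular.}
Every member of $\cA$ is a cover of $\cA$, and $|\cA|>(n-1)!/2=(3/4)^L\,n!$. By Lemma~\ref{cover}, $\tau(\cA)<L$. So some cell $u$ lies in more than $(n-1)!/(2L)$ members of $\cA$. Let
\[
\cA_u=\{\sigma\in\cA:u\in\sigma\},\qquad \cR=\cA\setminus\cA_u,\qquad \cM=\{\sigma\setminus\{u\}:\sigma\in\cA_u\}.
\]

\medskip\noindent
\textbf{Step 2: few members miss that cell.}
Every cell lies in at most $(n-2)!$ members of $\cM$, so
\begin{equation}\label{link}
\tau(\cM)\ge\frac{|\cA_u|}{(n-2)!}.
\end{equation}
Thus $\tau(\cM)>(n-1)/(2L)\ge2L$. A member of $\cR$ meets every member of $\cA_u$ and does not contain $u$, so it is a cover of $\cM$. By Lemma~\ref{cover}, $|\cR|\le(3/4)^{2L}n!=n!/(4n^2)$. Hence
\begin{equation}\label{small}
|\cR|<d_{n-2}.
\end{equation}

\medskip\noindent
\textbf{Step 3: exactly one member misses it.}
Since $\cA$ is not centred, there is some $\rho\in\cR$. Write $u=(i,j)$. Relabel the rows so that the distinct rows $i$ and $\rho^{-1}(j)$ become $1$ and $2$. Then relabel the columns so that $\rho$ becomes $(1\,2)$. Now $u=(1,1)$. Every member of $\cA_u$ fixes $1$ and meets $(1\,2)$, so $\cA_u\subseteq\cC$.

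Suppose that $\cR$ has another member $\pi$. Since $\pi(1)\ne1$ and $\pi\ne(1\,2)$, it moves some $p>2$. Delete rows $1,p$ and columns $1,p$. What is left of $\pi$ extends to a permutation of the other $n-2$ points, and $d_{n-2}$ permutations of those points are disjoint from this extension. So at least $d_{n-2}$ members of $S_n$ fix $1$ and $p$ and are disjoint from $\pi$. They all lie in $\cC$, and none lies in $\cA$. By \eqref{small},
\[
|\cA|=|\cA_u|+|\cR|\le|\cC|-d_{n-2}+|\cR|<|\cC|,
\]
a contradiction. Hence $\cR=\{(1\,2)\}$. So $\cA\subseteq\cC$, and therefore $\cA=\cC$. \qed

\section{Two supplements}\label{sec:more}

\subsection{Proof of Theorem~\ref{main} for all $n\ge300$}

Let $\cA$ be as in Section~\ref{sec:proof}. Step~3 needs only \eqref{small}, so it suffices to find a cell $u$ for which \eqref{small} holds. We use two observations about the proof of Lemma~\ref{cover}.
\begin{enumerate}
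\item[(a)] If $s\le n/14$, then $\frac{n-s}{n-3s-1}\le\frac{13}{11-14/n}<\ln\frac{10}3$. By \eqref{fail}, such a round succeeds with conditional probability at most $0.7$. This applies whenever $s\le\sqrt n$ or $s\le21$.
\item[(b)] To count the covers among the $(n-1)!$ permutations containing a given cell $v$, we may condition on $v\in\sigma$ and start with $Y=\{v\}$. The argument is unchanged, except that the round with $s=0$ is omitted.
\end{enumerate}
We also use the inequalities
\begin{equation}\label{num}
n\cdot0.7^{\sqrt n}<0.63,\qquad
(\sqrt n-1)\cdot0.7^{\frac58\sqrt n-1}<\tfrac12,\qquad
n^{3/2}\cdot0.7^{21}\cdot(3/4)^{n/9-22}<\tfrac13 .
\end{equation}
Their left sides decrease for $n\ge300$, and at $n=300$ they are below $0.623$, $0.491$ and $0.112$.

By (a), \eqref{sizes} and the first inequality in \eqref{num}, $\cA$ has a cover $K$ with $|K|<\sqrt n$. Choose $u\in K$ lying in at least $|\cA|/|K|$ members of $\cA$, and define $\cA_u$, $\cR$ and $\cM$ as before. By \eqref{link},
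\[
\tau(\cM)\ge0.63\,(n-1)/\sqrt n\ge\tfrac58\sqrt n .
\]
Every member of $\cR$ is a cover of $\cM$ and contains some $v\in K\setminus\{u\}$. Apply (a) and (b) with $x=\frac58\sqrt n$ and sum over $v$. The second inequality in \eqref{num} gives $|\cR|<(n-1)!/2$.

It follows that $|\cA_u|>0.13\,(n-1)!$, and now \eqref{link} gives $\tau(\cM)\ge0.13\,(n-1)\ge n/9$. Repeat the last count with $x=n/9$, using the factor $0.7$ for $1\le s\le21$ and $3/4$ for the later rounds. By the third inequality in \eqref{num},
\[
|\cR|\le\sqrt n\cdot0.7^{21}\cdot(3/4)^{n/9-22}\,(n-1)!<(n-2)!/3<d_{n-2}.
\]
This is \eqref{small}, and Theorem~\ref{main} is proved. \qed

\subsection{$t$-intersecting families}

A family is \emph{$t$-intersecting} if any two of its members share at least $t$ cells. Let
\[
\cD=\{\sigma\in S_n:\ \sigma\text{ fixes }1,\dots,t\text{ and some }p>t+1\}\cup\{(i\ \,t{+}1):1\le i\le t\}.
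\]
For fixed $t$ we have $|\cD|=(n-t)!-d_{n-t}-d_{n-t-1}+t=(1-1/e+o(1))(n-t)!$.

\begin{theorem}[Ellis \cite{E2}]\label{tint}
Fix $t\ge1$ and let $n$ be sufficiently large. Let $\cA\subseteq S_n$ be $t$-intersecting, and suppose that fewer than $t$ cells are common to all its members. If $|\cA|\ge|\cD|$, then $\cA$ is a double translate of $\cD$.
\end{theorem}

Since $|\cD|<(n-t)!$ for large $n$, this contains the theorem of Ellis, Friedgut and Pilpel \cite{EFP}, conjectured by Deza and Frankl, that a $t$-intersecting family has at most $(n-t)!$ members when $n$ is large in terms of $t$.

\begin{proof}
Implied constants may depend on $t$. For a matching $S$, let
\[
\cA_S=\{\sigma\in\cA:S\subseteq\sigma\},\qquad \cM_S=\{\sigma\setminus S:\sigma\in\cA_S\}.
\]
A member of $\cA$ that contains fewer than $t$ cells of $S$ is a cover of $\cM_S$. If $|S|<t$, this applies to every member of $\cA$. Since $|\cA|>n!/(2n^t)$, Lemma~\ref{cover} then gives $\tau(\cM_S)=O(\log n)$. So we can add a cell to $S$ while dividing $|\cA_S|$ by at most $O(\log n)$.

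Starting from $S=\emptyset$, we reach a matching $S$ of size $t$ with $|\cA_S|\ge c\,(n-t)!/(\log n)^t$, where $c=c(t)>0$. Every cell lies in at most $(n-t-1)!$ members of $\cM_S$, so $\tau(\cM_S)\ge c\,(n-t)/(\log n)^t$. The family $\cR=\cA\setminus\cA_S$ is nonempty and consists of covers of $\cM_S$. By Lemma~\ref{cover}, $|\cR|<d_{n-t-1}$ for large $n$.

Suppose that some $\rho\in\cR$ contains at most $t-2$ cells of $S$. Then every member of $\cA_S$ shares two cells with $\rho$ outside the rows of $S$. So $|\cA_S|\le\binom{n-t}2(n-t-2)!=(n-t)!/2$, which gives $|\cA|<|\cD|$, a contradiction. Hence every member of $\cR$ contains exactly $t-1$ cells of $S$.

Relabelling as in Step~3, we may assume that $S=\{(1,1),\dots,(t,t)\}$ and $(1\ \,t{+}1)\in\cR$. Then $\cA_S\subseteq\cD$. Suppose that some $\pi\in\cR$ moves a point $p>t+1$. As in Step~3, at least $d_{n-t-1}$ permutations fix $1,\dots,t,p$ and meet $\pi$ only in the $t-1$ cells of $\pi\cap S$. They lie in $\cD\setminus\cA$, so $|\cA|\le|\cD|-d_{n-t-1}+|\cR|<|\cD|$, again a contradiction.

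Thus every member of $\cR$ fixes all $p>t+1$ and exactly $t-1$ of the points $1,\dots,t$. It is therefore a transposition $(i\ \,t{+}1)$ with $i\le t$. So $\cA\subseteq\cD$, and hence $\cA=\cD$.
\end{proof}

\end{document}
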